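# A short proof of the lilypad approximation for branching random walk in Pareto environment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ortgiese and Roberts proved that a branching random walk with i.i.d. Pareto branching rates is uniformly approximated, after rescaling, by a system of growing lilypads. We give a short, self-contained proof of their theorem. Both upper bounds come from one supermartingale built from the lilypad profile. Both lower bounds come from one elementary inequality for birth–death processes. The argument also shows that the error is of smaller order than $\log^{-\gamma}T$ for every $\gamma<1$.

## 1. Introduction and main result

### 1.1. Introduction

Let $(\xi(x),x\in\mathbb Z^d)$ be i.i.d. positive random variables, and place one particle at the origin. A particle at $x$ jumps to each neighboring site at rate $1$ and splits in two at rate $\xi(x)$, independently of all other particles. We write $N(x,t)$ for the number of particles at $x$ at time $t$, taken right-continuous in $t$.

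This branching random walk goes back to Gärtner and Molchanov [6]. Its mean given $\xi$ solves the parabolic Anderson model, which for Pareto potentials is understood in detail [7, 10]. Ortgiese and Roberts [11] discovered that $N$ behaves quite differently from its mean, and identified the functional of $\xi$ that describes it. Our purpose is to give a simpler proof of that description.

### 1.2. Main result

Assume that $\operatorname{Prob}(\xi(x)>u)=u^{-\alpha}$ for $u\ge1$, where $\alpha>d$. The population is then almost surely finite at all times [6]. Let $P^\xi$ be the law of the process given $\xi$, and let $\mathbb P$ be the joint law of process and potential. Put
$$q=\frac d{\alpha-d},\qquad a=\Big(\frac T{\log T}\Big)^q,\qquad r=\Big(\frac T{\log T}\Big)^{q+1}.$$
These satisfy
$$aT=r\log T,\qquad r^d=a^\alpha,\qquad 1-\frac d\alpha=\frac1{q+1}.\tag{1}$$

Let $L_T=r^{-1}\mathbb Z^d$ and $L_T(0,R)=\{z\in L_T:|z|<R\}$, where $|\cdot|$ is the $\ell_1$-norm. For $z\in L_T$ write $\xi_T(z)=\xi(rz)/a$ and $N_T(z,t)=N(rz,tT)$. The rescaled hitting times and numbers of particles are
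$$H_T(z)=\inf\{t>0:N_T(z,t)>0\},\qquad M_T(z,t)=\frac1{aT}\log_+N_T(z,t).$$

A *path* is any finite sequence $y_0,\dots,y_n$ in $L_T$, and its *cost* is
$$\sum_{i=0}^{n-1}q\,\frac{|y_{i+1}-y_i|}{\xi_T(y_i)}.$$
In the *lilypad model* of [11], the hitting time $h_T(z)$ is the infimum of the costs of paths from $0$ to $z$, and the number of particles is
$$m_T(z,t)=\sup_{y\in L_T}\big\{\xi_T(y)(t-h_T(y))_+-q|z-y|\big\}.$$

**Theorem 1.1.** *Let $t_\infty,R>0$ and $\gamma\in[0,1)$. As $T\to\infty$, both*
$$(\log T)^\gamma\sup_{t\le t_\infty}\sup_{z\in L_T}|M_T(z,t)-m_T(z,t)|$$
*and*
$$(\log T)^\gamma\sup_{z\in L_T(0,R)}|H_T(z)-h_T(z)|$$
*tend to $0$ in $\mathbb P$-probability.*

**Remark.** The case $\gamma=0$ is the main theorem of Ortgiese and Roberts [11, Theorem 1.1]. Their proof gives errors of order $\log^{-1/4}T$ for $M_T$ and $\log^{-1/2}T$ for $H_T$.

### 1.3. Related work

The only earlier proof that we know is the one in [11]. The sequels on one-point localization [12] and the scaling limit [13] take the theorem as an input.

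The longest part of that proof is the upper bound. It ranks the sites of large potential, derives a recursion over this ranking for stopped Feynman–Kac functionals, and controls the errors accumulated along the recursion. A second decomposition then passes from hitting times to numbers of particles. Proposition 4.1 below replaces all of this by a generator computation and one use of a maximal inequality.

Our lower bound keeps the strategy of [11], in which particles breed at a good site and then run along a shortest path to their target. Here a single estimate serves on all scales and at all times. We need no second moments, Chernoff bounds or local limit theorem.

Several other ideas are also taken from [11]: considering the first early arrival, the dyadic chain of good sites, confinement to a ball, and the monotonicity of the potential along efficient paths. Discarding sites of small potential appears in [11] and [13]. We prove what we use of these ideas.

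The supermartingale is a relative of the additive martingales of branching random walks [2]. Using an exponentiated Hamilton–Jacobi supersolution as a weight is in the spirit of work on reaction–diffusion fronts [4, 5]. For variational and Hamilton–Jacobi descriptions of population sizes in other inhomogeneous branching models, see [1, 3, 8].

### 1.4. Heuristics

Give a particle at $z$ at rescaled time $t$ the weight $e^{-aTm_T(z,t)}$. Branching increases the total weight at $z$ at relative rate $aT\xi_T(z)$. The key observation is that
$$\partial_tm_T(z,t)\ge\xi_T(z)\qquad\text{once }t\ge h_T(z).$$
Thus the decay of the weights pays for the branching, as long as no particle is ahead of the lilypads.

A jump changes a weight by a factor of at most $T^q$. After flattening $m_T$ slightly, the contribution of jumps becomes negligible. There is even room for an extra factor $e^{r|z|}$ in the weight. With this factor, the first particle to get ahead of the lilypads would carry an enormous weight. A bound on the total weight therefore excludes early arrivals and excess particles together, at all sites and times.

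### 1.5. Organization of the paper

Section 2 contains two elementary estimates, and Section 3 the facts we need about the lilypad model. Upper and lower bounds are proved in Sections 4 and 5, and combined in Section 6.

### 1.6. Notation and terminology

We abbreviate $h_T,m_T$ to $h,m$. Sites of $\mathbb Z^d$ are called $x,x'$, and sites of $L_T$ are called $y,z$. Fix $t_\infty>0$ and $\psi\in(0,1)$, and set
$$t_*=t_\infty+1,\quad \delta=\log^{-\psi}T,\quad \rho=\log\log T,\quad \eta=\log^{-(q+1)}T,\quad \nu=\frac{q\eta}{t_*}.$$
Let $B=L_T(0,\rho)$. A *peak* is a site $y\in B$ with $\xi_T(y)\ge\nu$. Since $\psi<1$,
$$T^{-c\delta}\log^AT\to0\qquad\text{for all }c,A>0.\tag{2}$$

The constant $C$ may change from line to line and depends only on $d,\alpha,t_\infty$. We always take $T$ larger than a suitable deterministic threshold. "With high probability" means with $\mathbb P$-probability tending to $1$.

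## 2. Simple estimates on branching processes and the potential

Let $Z$ be a linear birth–death process with $Z(0)=1$, in which each individual gives birth at rate $b>2d$ and dies at rate $2d$. We use three classical facts [9]:

- the extinction probability is $2d/b$;
- $E[Z(t)]=e^{(b-2d)t}$;
- given $Z(t)>0$, the law of $Z(t)$ is geometric on $\{1,2,\dots\}$.

**Lemma 2.1.** *Mark each individual alive at time $t$ independently with probability $p>0$. For every integer $k\ge0$,*
$$P\big(Z(t)>0\text{ and fewer than }k\text{ individuals are marked}\big)\le\frac kp\,e^{-(b-2d)t}.$$

*Proof.* Every atom of a geometric law on $\{1,2,\dots\}$ is at most the reciprocal of its mean. Hence $P(Z(t)=i)\le e^{-(b-2d)t}$ for all $i\ge1$. Generate the marks from an infinite sequence of trials independent of $Z$, and let $S$ be the number of trials needed for $k$ successes. The event in question is $\{1\le Z(t)<S\}$, and $E[S]=k/p$. ∎

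Next we find good sites on every scale. For $k\ge0$, let $x_k$ maximize $\xi$ over the cube $\{0,\dots,2^k-1\}^d$. These sites do not depend on $T$, and $x_0=0$.

**Lemma 2.2.** *For every $k\ge0$, we have $\mathbb E[1/\xi(x_k)]\le2^{-kd/\alpha}$.*

*Proof.* The variable $\xi(x_k)^{-\alpha}$ is the minimum of $2^{kd}$ independent uniform variables on $(0,1)$, so its mean is at most $2^{-kd}$. Since $\alpha>1$, Jensen's inequality gives the claim. ∎

## 3. Properties of the lilypad model

### 3.1. The profile outgrows the potential

The following lemma holds for every positive potential. Part (iii) is the observation announced in Section 1.4.

**Lemma 3.1.** *For $z,z'\in L_T$ and $t,u\ge0$:*

*(i) $0\le m(z,t)\le m(z',t)+q|z-z'|$;*

*(ii) if $t\le h(z)$, then $m(z,t)=0$;*

*(iii) if $t\ge h(z)$, then $m(z,t+u)\ge m(z,t)+u\,\xi_T(z)$.*

*Proof.* Write
$$m^y(z,t)=\xi_T(y)(t-h(y))_+-q|z-y|,$$
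so that $m=\sup_ym^y$. Part (i) follows from $m^z(z,t)\ge0$ and the triangle inequality.

Appending a step to a path shows that $h(z)\le h(y)+q|z-y|/\xi_T(y)$. Therefore
$$m^y(z,t)\le\xi_T(y)(t-h(z))_+,\tag{3}$$
which gives (ii).

Now let $t\ge h(z)$. If $\xi_T(y)<\xi_T(z)$, then $m^y(z,t)\le m^z(z,t)$ by (3). The same holds if $h(y)>t$, because then $m^y(z,t)\le0$. So $m(z,t)$ is the supremum of $m^y(z,t)$ over those $y$ with $\xi_T(y)\ge\xi_T(z)$ and $h(y)\le t$, a set which contains $z$. Between times $t$ and $t+u$, each of these terms increases by at least $u\,\xi_T(z)$. ∎

### 3.2. Bounds on the spread of the lilypads

For $R\ge1/r$, put
$$K(R)=\lfloor\log_2(Rr)\rfloor,\qquad D(R)=3dq\,\frac ar\sum_{k=0}^{K(R)}\frac{2^k}{\xi(x_k)}.$$

**Lemma 3.2.** *If $z\in L_T$ and $|z|\le R$, then the path $x_0/r,\dots,x_{K(R)}/r,z$ costs at most $D(R)$. In particular $h(z)\le D(R)$. Moreover $\mathbb E[D(R)]\le CR^{1/(q+1)}$, with $C$ depending only on $d$ and $\alpha$.*

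*Proof.* The step leaving $x_k/r$ has length at most $3d\,2^k/r$, which proves the first claim. By Lemma 2.2 and (1),
$$\mathbb E[D(R)]\le C\,\frac ar\,(Rr)^{1-d/\alpha}=CR^{1/(q+1)}.\qquad∎$$

We collect our requirements on the environment in the event
$$\Gamma_T=\Big\{\max_B\xi_T\le\frac{q\rho}{t_*},\quad\#\{\text{peaks}\}\le\rho^{d+1}\nu^{-\alpha},\quad D(\eta)\le\delta\Big\}.$$

**Lemma 3.3.** *We have $\mathbb P(\Gamma_T)\to1$. On $\Gamma_T$:*

*(i) $h(z)\le\delta$ if $|z|\le\eta$, and $h(z)\ge t_*$ if $z\notin B$;*

*(ii) for each $z$, the function $m(z,\cdot)$ is piecewise linear and $q\rho$-Lipschitz on $[0,t_*]$.*

*Proof.* By (1), the expected number of $y\in B$ with $\xi_T(y)\ge v$ is at most $C\rho^dv^{-\alpha}$. By Markov's inequality and Lemma 3.2, the three conditions in $\Gamma_T$ fail with probabilities at most $C\rho^{d-\alpha}$, $C/\rho$ and $C/(\delta\log T)$. All three tend to $0$.

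The first claim of (i) follows from Lemma 3.2. For the second, consider a path from $0$ to $z\notin B$, up to its first point outside $B$. These steps start in $B$ and have total length at least $\rho$, so they cost at least $q\rho/\max_B\xi_T\ge t_*$.

It follows that $m(z,t)=0\vee\max_{y\in B}m^y(z,t)$ for $t\le t_*$, which gives (ii). ∎

## 4. Upper bounds

We now show, in one argument, that no site is hit early and that no site holds too many particles.

**Proposition 4.1.** *With high probability, for all $z\in L_T$ and $t\le t_\infty$,*
$$H_T(z)\ge(h(z)-C\delta)\wedge t_\infty\qquad\text{and}\qquad M_T(z,t)\le m(z,t)+C\rho\delta.$$

*Proof.* Fix $\xi\in\Gamma_T$. For $t\le t_\infty$ let $\hat t=(1+\delta)t+\delta$, so that $\hat t\le t+t_*\delta<t_*$. Set
$$\kappa=2de\,T^{1+q/(1+\delta)}.$$
By (2), $\kappa=o(r\eta)$. Define
$$f(z,t)=\exp\Big\{r|z|-\frac{aT}{1+\delta}\,m(z,\hat t)-\kappa t\Big\},\qquad W_t=\sum_{z\in L_T}N_T(z,t)f(z,t).$$
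Let $\tau$ be the first time $t\le t_\infty$ at which some site $z$ with $h(z)>\hat t$ is occupied, with $\tau=\infty$ if there is no such time. We claim that $(W_{t\wedge\tau})_{t\le t_\infty}$ is a $P^\xi$-supermartingale.

Before $\tau\wedge t_\infty$, all particles lie in the finite set $B$, by Lemma 3.3(i). The stopped population is therefore dominated by a Yule process, and Dynkin's formula applies. In rescaled time, a particle at $z$ contributes to the drift of $W$ the amount
$$\partial_tf(z,t)+aT\xi_T(z)f(z,t)+T\sum_{z':\,|z'-z|=1/r}\big(f(z',t)-f(z,t)\big),\tag{4}$$
where $\partial_t$ is the right derivative. For $t<\tau$, an occupied site has $h(z)\le\hat t$, so Lemma 3.1(iii) gives
$$\partial_tf(z,t)\le-\big(aT\xi_T(z)+\kappa\big)f(z,t).$$
By Lemma 3.1(i) and the identity $aT/r=\log T$, each of the $2d$ neighbors $z'$ satisfies
$$f(z',t)\le e\,T^{q/(1+\delta)}f(z,t).$$
The last term of (4) is thus at most $\kappa f(z,t)$. Hence (4) is nonpositive, which proves the claim.

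Since $W\ge0$ and $W_0\le1$, the maximal inequality shows that $\sup_{t\le t_\infty}W_{t\wedge\tau}\le e^\kappa$ with $P^\xi$-probability at least $1-e^{-\kappa}$. On this event,
$$N_T(z,t)\le\exp\big\{aT\,m(z,\hat t)-r|z|+\kappa t_*\big\}\qquad\text{for all }z\in L_T,\ t\le\tau\wedge t_\infty.\tag{5}$$

Suppose that (5) holds and $\tau\le t_\infty$. At time $\tau$ there is a particle at some $z$ with $h(z)>\hat\tau\ge\delta$. Then $m(z,\hat\tau)=0$ by Lemma 3.1(ii), and $|z|>\eta$ by Lemma 3.3(i). So (5) gives $1\le e^{-r\eta+\kappa t_*}$, which contradicts $\kappa=o(r\eta)$.

Thus (5) forces $\tau=\infty$. In particular, if $H_T(z)\le t_\infty$ then $h(z)\le H_T(z)+t_*\delta$, which is the first assertion. Also (5) now holds for all $t\le t_\infty$, and Lemma 3.3(ii) yields
$$M_T(z,t)\le m(z,\hat t)+\frac{\kappa t_*}{aT}\le m(z,t)+C\rho\delta.\qquad∎$$

## 5. Lower bounds

Let $H(x)$ be the unscaled hitting time of $x\in\mathbb Z^d$. The *colony* of $x$ consists of the first particle to visit $x$ and its subsequent descendants, each removed from the colony as soon as it jumps. By the strong Markov property, from time $H(x)$ onward the colony is a linear birth–death process with rates $\xi(x)$ and $2d$.

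Call $x$ *fertile* if it is hit, $\xi(x)\ge14d$, and its colony survives forever. This notion does not involve $T$. Given $\xi$ and the history up to $H(x)<\infty$,
$$x\text{ fails to be fertile with probability at most }14d/\xi(x).\tag{6}$$
We call $y\in L_T$ fertile if $ry$ is.

### 5.1. Fertile sites launch lilypads

We first check that the sites we shall need are fertile.

**Lemma 5.1.** *Almost surely, $x_k$ is fertile for all large $k$. With high probability, all peaks are fertile.*

*Proof.* We begin by showing that almost surely every site is hit. A fixed line of descent is a random walk independent of $\xi$, and it visits infinitely many sites. So for each $A$, some site of potential at least $A$ is hit. By (6), the first such site to be hit is fertile with probability at least $1-14d/A$. Letting $A\to\infty$, we see that a fertile site exists almost surely.

A fertile site $x$ is occupied at all large times. Whenever $x$ is occupied, a given site $x'$ has a fixed positive chance of being visited within the next unit of time. By the conditional Borel–Cantelli lemma, $x'$ is hit.

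Now (6) gives $P^\xi(x\text{ is not fertile})\le14d/\xi(x)$ for all $x$ and almost every $\xi$. The first assertion follows from Lemma 2.2 and the Borel–Cantelli lemma. On $\Gamma_T$, the $P^\xi$-probability that some peak is not fertile is at most $14d\,\rho^{d+1}\nu^{-\alpha-1}/a$, which tends to $0$. ∎

The next lemma says that a fertile site acts as a lilypad after a short delay $\sigma$. Put
$$s=\lceil T^{1-q\delta}\rceil,\qquad\sigma=\frac{2s+1}T\le5T^{-q\delta},\qquad\lambda(y)=\xi_T(y)-\frac{7d}a.$$

**Lemma 5.2.** *With high probability, for all fertile $y\in B$, all $z\in B$ and all $u\ge0$,*
$$N_T\big(z,H_T(y)+\sigma+u\big)\ge\Big\lfloor\exp\big\{aT\big(\lambda(y)u-(1+\delta)q|z-y|\big)\big\}\Big\rfloor.\tag{7}$$

*Proof.* We work under $P^\xi$ in unscaled time. Fix $y,z\in B$, write $x=ry$, and assume that $\xi(x)\ge14d$. Let $\ell=r|z-y|$, so that $\ell\le2\rho r\le T^{q+1}$.

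Consider the event that a random walk started at $x$ traverses a fixed shortest lattice path to $rz$ during $[0,s]$, and makes no other jump during $[0,s+1]$. Its probability is
$$p=e^{-2d(s+1)}\frac{s^\ell}{\ell!}\ge e^{-4ds}\,T^{-(1+\delta)q\ell},$$
where we used $\ell!\le T^{(q+1)\ell}$.

Fix an integer $j\ge s$. Follow one line of descent from each member of the colony of $x$ at time $H(x)+j$. These lines are independent random walks, and we mark the members whose line performs the event above. Apply Lemma 2.1 with
$$k_j=\big\lfloor e^{(\xi(x)-7d)j}\,T^{-(1+\delta)q\ell}\big\rfloor.$$
The probability that $x$ is fertile and fewer than $k_j$ members are marked is at most $e^{-5dj+4ds}\le e^{-j}$.

Summing over $j\ge s$ and $y,z\in B$ gives at most $2(\#B)^2e^{-s}$, which tends to $0$. Hence, with high probability, for all fertile $y\in B$, all $z\in B$ and all $j\ge s$,
$$N(rz,\cdot)\ge k_j\quad\text{throughout }[H(x)+j+s,\ H(x)+j+s+1].$$
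Given $u\ge0$, take $j=\lceil uT\rceil+s$. The interval then contains $H(x)+(\sigma+u)T$, and by (1), $k_j$ is at least the right-hand side of (7). ∎

### 5.2. Every site is hit on time

Choosing $u$ so that the exponent in (7) vanishes, we obtain for fertile $y\in B$ and $z\in B$
$$H_T(z)\le H_T(y)+\sigma+\theta(y)\,\frac{q|z-y|}{\xi_T(y)},\qquad\text{where }\theta(y)=(1+\delta)\frac{\xi_T(y)}{\lambda(y)}.\tag{8}$$
Here $\theta(y)\le3$, because $\xi(ry)\ge14d$. If $y$ is a peak then $\theta(y)\le1+2\delta$, because $1/(a\nu)=o(\delta)$. It remains to add up (8) along paths.

**Proposition 5.3.** *With high probability, $H_T(z)\le h(z)+C\delta$ for every $z\in L_T$ with $h(z)\le t_\infty$.*

*Proof.* By Lemma 5.1 there is an almost surely finite $k_0$, not depending on $T$, such that $x_k$ is fertile for all $k\ge k_0$. With high probability $k_0\le K(\eta)$ and $H(x_{k_0})\le\delta T$. We may also assume that $\Gamma_T$ and (8) hold, and that all peaks are fertile.

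First let $|z|\le\eta$. Apply (8) along $x_{k_0}/r,\dots,x_{K(\eta)}/r,z$, all of which lie in $B$. There are $O(\log T)$ steps, so Lemma 3.2 and (2) give
$$H_T(z)\le\delta+(K(\eta)+1)\sigma+3D(\eta)\le5\delta.\tag{9}$$

Now take any $z$ with $h(z)\le t_\infty$. Among the paths $0=y_0,\dots,y_n=z$ of cost less than $h(z)+\delta$, choose one with the fewest steps. Its cost is less than $t_*$, so it stays in $B$ by Lemma 3.3(i). Moreover
$$\xi_T(y_0)<\dots<\xi_T(y_{n-1}).$$
Indeed, if $\xi_T(y_i)\le\xi_T(y_{i-1})$ for some $0<i<n$, then by the triangle inequality we could delete $y_i$ without increasing the cost.

Let $i$ be the first index less than $n$ for which $y_i$ is a peak, with $i=n$ if there is none. The first $i$ steps cost at least $q|y_i|/\nu$. Hence $|y_i|\le\nu t_*/q=\eta$, and (9) applies to $y_i$. The sites $y_i,\dots,y_{n-1}$ are distinct peaks, so (8) and (2) give
$$H_T(z)\le5\delta+\rho^{d+1}\nu^{-\alpha}\sigma+(1+2\delta)(h(z)+\delta)\le h(z)+C\delta.\qquad∎$$

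### 5.3. Every site has enough particles

**Proposition 5.4.** *With high probability, $M_T(z,t)\ge m(z,t)-C\rho\delta$ for all $z\in L_T$ and $t\le t_\infty$.*

*Proof.* Assume that $\Gamma_T$, (7) and the conclusion of Proposition 5.3 hold, and that all peaks are fertile. We must show that $M_T(z,t)\ge m^y(z,t)-C\rho\delta$ for every $y\in L_T$.

Since $M_T\ge0$ and $\nu t_\infty\le q\delta$, we may suppose that $m^y(z,t)>\nu t_\infty$. Then $\xi_T(y)>\nu$ and $h(y)<t$, and also $h(z)<t$ by Lemma 3.1(ii). So $y,z\in B$ and $y$ is a peak.

Let $u=t-H_T(y)-\sigma$. We have
$$M_T(z,t)\ge\lambda(y)u-(1+\delta)q|z-y|-\frac1{aT}.$$
For $u\ge0$ this follows from (7) and the inequality $\log_+\lfloor e^v\rfloor\ge v-1$. For $u<0$ the right-hand side is negative.

By Proposition 5.3, $u\ge t-h(y)-C\delta$. Using $0<\lambda(y)\le q\rho$ and $|z-y|\le2\rho$, we conclude that
$$M_T(z,t)\ge\xi_T(y)(t-h(y))-q|z-y|-C\rho\delta-\frac{7dt_\infty}a-\frac1{aT}.$$
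The last two terms are $o(\delta)$, so the result follows. ∎

## 6. Proof of Theorem 1.1

Choose $\psi\in(\gamma,1)$, so that $\rho\delta\log^\gamma T\to0$. The statement about $M_T$ is then immediate from Propositions 4.1 and 5.4.

For the hitting times, fix $R,\varepsilon>0$. By Lemma 3.2 and Markov's inequality, we can choose $t_\infty$ so that $\mathbb P(D(R)>t_\infty)\le\varepsilon$ for all large $T$. When $D(R)\le t_\infty$, every $z\in L_T(0,R)$ has $h(z)\le t_\infty$. Propositions 4.1 and 5.3, applied with this $t_\infty$, therefore give
$$\limsup_{T\to\infty}\ \mathbb P\Big(\sup_{z\in L_T(0,R)}|H_T(z)-h(z)|>C\delta\Big)\le\varepsilon.$$
Since $C\delta\log^\gamma T\to0$ and $\varepsilon$ is arbitrary, the theorem is proved. ∎

## Glossary of notation

| Notation | Meaning |
|---|---|
| $\delta$ | error scale $\log^{-\psi}T$ |
| $\rho$, $B$ | radius $\log\log T$, and the ball $L_T(0,\rho)$ |
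| $\eta$, $\nu$ | radius of the initial ball, and threshold for a peak |
| $x_k$ | maximizer of $\xi$ in $\{0,\dots,2^k-1\}^d$ |
| $m^y(z,t)$ | $\xi_T(y)(t-h(y))_+-q\lvert z-y\rvert$ |
| $D(R)$ | bound on $h$ within distance $R$ of the origin |
| $\Gamma_T$ | good event for the environment |
| $\sigma$, $\lambda(y)$ | delay and growth rate in (7) |
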